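\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\K}{\mathbb{F}_5}

\begin{document}
\title[Stabilization, amalgamation, and saddles]{Stabilization, amalgamation, and saddles: the optimal bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a Heegaard surface meets an essential surface $F$ in $k$ curves. Derby-Talbot proved that the splitting becomes an amalgamation along $F$ after at most $k-\chi(F)$ stabilizations. We show that $k-\frac34\chi(F)$ stabilizations suffice, and that curves essential in $F$ need only be counted by half. The bound is optimal: for every $k$ and every genus of $F$, its integer part is attained in a closed Haken 3-manifold.
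\end{abstract}

\maketitle

\section{Introduction}

A Haken 3-manifold can be taken apart along a Heegaard surface or along an essential surface. Amalgamation, introduced by Schultens \cite{Sch93}, makes the two decompositions compatible. If $F$ cuts $M$ into $X$ and $Y$, then Heegaard splittings of $X$ and $Y$ combine to give a splitting of $M$, called an amalgamation along $F$. Every splitting of $M$ takes this form after enough stabilizations, and Derby-Talbot's Stabilization-Amalgamation Problem asks how many are needed. He proved that $k-\chi(F)$ are enough when the Heegaard surface meets $F$ in $k$ curves \cite[Theorem 1.1]{DT09}. As far as we know, this has remained the best bound in terms of $k$ and $\chi(F)$. Here we find the optimal one.

\begin{theorem}\label{thm:main}
Let $V\cup_S W$ be a Heegaard splitting of a compact orientable 3-manifold $M$, and let $F$ be a mutually separating essential surface. Suppose that $S$ meets $F$ transversely in $k$ curves, of which $e$ are essential in $F$. Then $V\cup_S W$ is isotopic to an amalgamation along $F$ after at most
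\[ k-\tfrac12 e-\tfrac34\chi(F) \]
stabilizations. In particular, $k-\frac34\chi(F)$ stabilizations always suffice.
\end{theorem}

The manifold may be reducible or have boundary, and $F$ may be disconnected. When $F$ is a torus and all the curves are essential, we recover the bound $k/2$ of \cite{DT07}. The coefficient $\frac34$ turns out to be the true one.

\begin{theorem}\label{thm:sharp}
For all $f\ge1$ and $k\ge1$ there is a closed Haken 3-manifold containing a connected separating essential surface $F$ of genus $f$, and a Heegaard surface $S$ meeting $F$ in $k$ curves, such that exactly
\[ \left\lfloor k-\tfrac34\chi(F)\right\rfloor \]
stabilizations are needed to make $S$ an amalgamation along $F$. Moreover, for $0\le j\le k$, the surface $S$ can be isotoped to meet $F$ in $k-j$ inessential and $2j$ essential curves.
\end{theorem}

By the last sentence, the refined bound of Theorem~\ref{thm:main} is also optimal for connected $F$ whenever $e$ is even. We do not claim this for odd $e$.

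Using examples of Schultens and Weidmann \cite{SW}, Derby-Talbot showed that a Heegaard surface may be forced to meet an essential torus in arbitrarily many curves \cite[Theorem 1.2]{DT09}. Our examples give exact values in every genus.

\begin{theorem}\label{thm:curves}
For all $f\ge1$ and $k\ge1$ there is a closed Haken 3-manifold with an essential surface of genus $f$ and a Heegaard surface whose minimal number of curves of intersection is exactly $k$.
\end{theorem}

Several of our tools are borrowed. Johnson \cite{J09} counts stabilizations along paths of Morse functions. The division of tangencies into two types is basic to Morse theory with boundary (see \cite{BNR}). Homological lower bounds for numbers of handles are classical (see \cite{GS} for sutured manifolds). The passage from bounded to closed examples adapts Johnson's method of spanning sweep-outs \cite{J10}, which was motivated by work of Hass, Thompson and Thurston \cite{HTT}.

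Section~\ref{sec:background} contains definitions and standard facts. In Section~\ref{sec:upper} we count saddles and prove Theorem~\ref{thm:main}. In Section~\ref{sec:bounded} we build extremal examples with boundary, and in Section~\ref{sec:closed} we close them up and prove Theorem~\ref{thm:sharp}. Section~\ref{sec:curves} gives consequences for curves of intersection, including Theorem~\ref{thm:curves}.

\section{Heegaard splittings}\label{sec:background}

\subsection{Basic definitions}

All manifolds are compact and orientable, and $M$ is connected. We write $g(\cdot)$ for genus and $|\cdot|$ for the number of components. A closed surface in $M$ is {\em essential} if it is incompressible and no component is a sphere or is boundary parallel.

\begin{definition}
A {\em compression body} $V$ is a connected manifold obtained from balls and a product $\partial_-V\times I$, where $\partial_-V$ is a closed surface, by attaching 1-handles away from $\partial_-V=\partial_-V\times\{0\}$. The rest of its boundary is $\partial_+V$. A {\em spine} of $V$ is the union of $\partial_-V$ and a core graph. A {\em Heegaard splitting} $V\cup_SW$ is a decomposition into two compression bodies with $\partial_+V=\partial_+W=S$. A {\em stabilization} adds an unknotted 1-handle to $V$.
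\end{definition}

An isotopy from $V\cup_SW$ to $V'\cup_{S'}W'$ is required to take $V$ to $V'$. We allow spheres in $\partial_-V$ only when we cut along a surface that has sphere components.

We use two standard facts about an incompressible surface $P$ in a compression body $V$ with $\partial P\subset\partial_+V$ (see \cite{Bon} and \cite{Sch06}). Every closed component of positive genus is parallel to a component of $\partial_-V$. If some component is neither closed nor a disk, then $P$ can be $\partial$-compressed along an essential arc, and the result is incompressible.

\subsection{Amalgamation}

\begin{definition}
A closed surface $F$ is {\em mutually separating} if it cuts $M$ into submanifolds $X$ and $Y$, possibly disconnected, with each component of $F$ adjacent to both. Choose a splitting of each component of $X$ and $Y$ in which one compression body contains all the adjacent components of $F$. Collapse the product parts of these compression bodies onto $F$, keeping the feet of the 1-handles disjoint. Add the 1-handles on the $X$ side to the compression bodies of $Y$ that miss $F$, and vice versa. The resulting splitting of $M$, with either labeling of its sides, is an {\em amalgamation along $F$}.
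\end{definition}

The amalgamation is determined up to isotopy by the chosen splittings \cite{Sch93}, \cite[Section 3]{Lac}. If $F$ is connected and these have genera $g_X$ and $g_Y$, then its genus is $g_X+g_Y-g(F)$.

\subsection{Morse functions}

Our Morse functions are constant on each component of $\partial M$ and have no critical points there. Critical values may coincide. Given such a function $\varphi$, choose a generic gradient-like field. Take the boundary components along which $\varphi$ is locally minimal, together with the descending manifolds of the critical points of index 0 and 1. Their union is a spine for one side of a Heegaard splitting, which we say is {\em induced} by $\varphi$. Changing the field changes this spine only by isotopy and edge slides. The following facts are standard (see \cite{J09} and \cite{Lau}).

\begin{lemma}\label{lem:morse}
\begin{enumerate}
\item The induced splitting is constant, up to isotopy, along a path of Morse functions.
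\item The birth of a pair of critical points of indices 1 and 2 stabilizes the induced splitting. The birth of any other pair does not change it.
\item If $F$ is a regular level set in the interior of $M$, then the induced splitting is the amalgamation along $F$ of the splittings induced on the two sides. Every amalgamation arises in this way.
\end{enumerate}
\end{lemma}

\section{Stabilization versus saddles}\label{sec:upper}

\subsection{Saddles in compression bodies}

\begin{notation}
For a compact surface $P$ with $d$ disk components and $c$ closed components, set
\[ \mu(P)=-\tfrac32\chi(P)+\tfrac12|\partial P|+d+2c. \]
\end{notation}

Thus $\mu$ is additive over components. It vanishes on disks, and it is positive on every other connected surface except the sphere.

\begin{lemma}\label{lem:saddles}
Let $P$ be an incompressible surface without sphere components in a compression body $V$, with $\partial P\subset\partial_+V$. Then $V$ has a Morse function with $\partial_+V$ as its top level, $\partial_-V$ as its bottom level, and critical points only of index 0 and 1, all off $P$, whose restriction to $P$ is Morse with at most $\mu(P)$ saddles.
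\end{lemma}

\begin{proof}
Suppose first that every component of $P$ is closed or a disk. The closed components lie in a collar of $\partial_-V$ that misses the disks. Place each of them as the graph of a small Morse function with one minimum and one maximum. A component of genus $\gamma\ge1$ then has $2\gamma\le3\gamma-1$ saddles, and $3\gamma-1$ is its value of $\mu$. Cutting $V$ along the disks yields compression bodies and balls, so the disks are cocores of 1-handles in a decomposition of $V$ into the collar, 0-handles and 1-handles. For a corresponding Morse function, each disk can be pushed slightly off its critical point so that it has one minimum and no saddle.

Otherwise, $\partial$-compress $P$ along an essential arc to obtain $P_1$. This raises $\chi$ by one and changes the number of boundary curves by one. A new disk appears only if the compressed component is an annulus, and in that case the number of boundary curves drops. Hence $\mu(P_1)-\mu(P)$ is at most the larger of $-\frac32+\frac12$ and $-\frac32-\frac12+1$. Both equal $-1$. The pair $(V,P)$ is obtained from $(V,P_1)$ by adding a collar $\partial_+V\times I$ in which the surface has a single saddle. The lemma follows by induction.
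\end{proof}

\subsection{From saddles to stabilizations}

The next theorem turns a count of saddles into a count of stabilizations. It does not require $F$ to be incompressible.

\begin{theorem}\label{thm:half}
Let $\varphi$ be a Morse function inducing $V\cup_SW$. Let $F$ be a mutually separating closed surface missing the critical points of $\varphi$, and suppose that $\varphi|_F$ is Morse with $m$ saddles. Then $V\cup_SW$ is isotopic to an amalgamation along $F$ after at most $m/2$ stabilizations.
\end{theorem}

\begin{proof}
At each critical point of $\varphi|_F$, the function $\varphi$ either increases or decreases as we cross from $Y$ to $X$. Call the point {\em bad} if it decreases. Exchanging $X$ and $Y$ if necessary, we may assume that at most $m/2$ saddles are bad.

Choose a vector field transverse to $F$ and pointing into $X$, along which $\varphi$ has derivative $\pm1$ near each critical point of $\varphi|_F$. Its flow defines a collar $F\times[-\epsilon,\epsilon]$ in which
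\[ \varphi(x,y)=\varphi(x,0)\pm y \]
for $x$ near those points. For small $\epsilon$, the derivative of $\varphi$ in the $F$ directions is nonzero elsewhere in the collar.

Let $\psi$ be a smooth function equal to 0 on $Y$ and 1 on $X$ outside the collar. Inside the collar let $\psi$ depend only on $y$, with $\psi'>0$ on $(-\epsilon,\epsilon)$ and with a nondegenerate maximum as the only critical point of $\psi'$ there. Consider $\varphi_\lambda=\varphi+\lambda\psi$ for $\lambda\ge0$. Outside the collar its critical points are those of $\varphi$. Inside, they are the points $(x,y)$ with $x$ bad and $\lambda\psi'(y)=1$. So, as $\lambda$ increases, exactly one birth occurs for each bad point. The new pair has indices $i$ and $i+1$, where $i$ is the index of $\varphi|_F$ at $x$. By Lemma~\ref{lem:morse}, for large $\lambda$ the function $\varphi_\lambda$ induces $V\cup_SW$ stabilized once for each bad saddle.

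For large $\lambda$, the level set $\varphi_\lambda^{-1}(\lambda/2)$ lies where $\psi$ is close to $\frac12$, and there $\partial\varphi_\lambda/\partial y>0$. This level set is therefore regular and is a graph over $F$. By Lemma~\ref{lem:morse}(3), the stabilized splitting is isotopic to an amalgamation along $F$.
\end{proof}

\subsection{Spheres and the general case}

The surfaces $F\cap V$ and $F\cap W$ may be compressible, and compressing them splits spheres off $F$. The next lemma lets us put the spheres back.

\begin{lemma}\label{lem:tube}
Let $F^*$ be a mutually separating closed surface. Let $F$ be obtained by tubing a sphere component $Q$ of $F^*$ to another component, along an arc $a$ whose interior misses $F^*$. Then every amalgamation along $F^*$ is isotopic to an amalgamation along $F$.
\end{lemma}

\begin{proof}
Let $X_0$ be the component of $M$ cut along $F^*$ that contains $a$. In its given splitting, let $C$ be the compression body adjacent to $F^*$. Since $\pi_1(C)\to\pi_1(X_0)$ is onto, $a$ is homotopic in $X_0$, rel endpoints, to an arc in $C$. A crossing change of $a$ can be realized by an isotopy that slides one strand along $a$ and around $Q$ (the light bulb trick). So we may assume that $a\subset C$.

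Removing a neighborhood of $a$ from $C$ has the same effect, up to homeomorphism, as capping off $Q$ with a ball. The result is thus a compression body. Hence $C$ has a handle decomposition whose first 1-handle has core $a$. Choose the Morse function of Lemma~\ref{lem:morse}(3) so that this 1-handle is the first one met on leaving the level $F^*$. The level just beyond it is isotopic to $F$, and Lemma~\ref{lem:morse}(3) applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $F$ is essential, each of its components meets $S$. The disk components of $F\cap V$ and $F\cap W$ are bounded by distinct inessential curves, so there are at most $k-e$ of them. Therefore
\begin{equation}\label{eq:count}
\mu(F\cap V)+\mu(F\cap W)\le-\tfrac32\chi(F)+2k-e .
\end{equation}

If $F\cap V$ is compressible in $V$, or $F\cap W$ in $W$, compress it, and repeat as long as possible. At every stage the components of positive genus are $\pi_1$-injective in $M$. So the compressing curve bounds a disk in the current closed surface, and the compression splits off a sphere. Every sphere so produced meets $S$, because the curve bounds no disk in the part of the surface that lies in $V$ or $W$. Hence the process stops after at most $k$ steps, at a mutually separating surface $F^*$.

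Each step raises $\chi$ by two and cuts one component of the surface in $V$ or $W$ into two pieces, at most one of them closed. So it changes the left side of \eqref{eq:count} by at most $-3+1+2=0$, and \eqref{eq:count} holds with $F^*$ on the left.

Apply Lemma~\ref{lem:saddles} to $F^*\cap V$ and $F^*\cap W$, turn the second function upside down, and glue the two along $S$. This gives a Morse function that induces $V\cup_SW$ and has at most $2k-e-\frac32\chi(F)$ saddles on $F^*$. By Theorem~\ref{thm:half}, at most half that many stabilizations produce an amalgamation along $F^*$. Undoing the compressions one at a time with Lemma~\ref{lem:tube} shows that it is an amalgamation along $F$.
\end{proof}

\section{Examples with boundary}\label{sec:bounded}

We now build a surface on which every saddle counted in Lemma~\ref{lem:saddles} is detected by twisted homology. Fix $f,k\ge1$ and put
\[ \sigma=k+\left\lfloor\tfrac32(f-1)\right\rfloor, \]
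which is the number in Theorem~\ref{thm:sharp}.

\subsection{Twisted homology and bands}

\begin{notation}
A {\em local system} $L$ means a local system of one-dimensional vector spaces over $\K$. Its monodromy takes values in $\K^\times$, which is cyclic of order 4 and generated by 2. We write $L^*$ for the dual system, $h_i$ for the dimension of $H_i$, and $\natural$ for boundary connected sum.
\end{notation}

We use the following facts.
\begin{itemize}
\item If the boundary of a 3-manifold $H$ is divided into subsurfaces $P$ and $\Sigma$, then intersection gives a perfect pairing between $H_i(H,P;L)$ and $H_{3-i}(H,\Sigma;L^*)$.
\item If $H$ is a handlebody, then $H_2(H,P;L)$ is the kernel of $H_1(P;L)\to H_1(H;L)$. If also $L$ is nontrivial, then $h_1(H;L)=g(\partial H)-1$.
\item In a connected complex, every class in $H_1(\,\cdot\,;L)$ is represented by a loop with trivial monodromy, with any prescribed base point and nonzero coefficient. Indeed, the cover on which $L$ becomes trivial has degree prime to 5. By transfer, its mod 5 homology maps onto $H_1(\,\cdot\,;L)$.
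\end{itemize}

\begin{lemma}\label{lem:gadget}
There is a handlebody $J$ with a local system $L$ and a nonseparating simple closed curve $\delta\subset\partial J$ of trivial monodromy, such that $[\delta]=0$ in $H_1(J;L)$, $[\delta]\ne0$ in $H_1(J;L^*)$, and some loop in $\partial J-\delta$ has monodromy 2.
\end{lemma}

\begin{proof}
Take a genus two handlebody with longitudes $l_1,l_2$ and meridians $m_1,m_2$. The classes $l_1$ and $2l_1+m_2$ span an isotropic direct summand of the first homology of its boundary. They are therefore represented by disjoint simple closed curves $c,c'$ with connected complement. Let $J$ be the boundary sum of this handlebody with a solid torus. Let $L$ be trivial on the first summand and have monodromy 2 on the second.

Form $\delta$ as the oriented band sum of $c$ and $c'$, along an arc that runs once around the solid torus. For one choice of direction, $[\delta]=[c]+2[c']=5[c]=0$ with coefficients in $L$. With coefficients in $L^*$ we then have $[\delta]=[c]+2^{-1}[c']=2[c]\ne0$. The integral class of $\delta$ in $J$ is $3[c]$, so $\delta$ is nonseparating. A longitude of the solid torus parallel to the band misses $\delta$.
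\end{proof}

\begin{lemma}\label{lem:band}
Let $H$ be a handlebody with a local system $L$. Let $P\subset\partial H$ be a subsurface with connected complement $\Sigma$, and suppose that $H_2(H,P;L^*)=0$. Let $P'=P\cup b$ be obtained by abstractly attaching a band, compatibly with the orientation of $P$, and extend $L|_P$ over $P'$. Let $z\in H_1(P';L)$ be a class that does not come from $H_1(P;L)$.

Then one can attach 1-handles to $H$ along $\Sigma$ to form $H'$, extend $L$ over $H'$, and embed $b$ in $\partial H'$ compatibly with the local systems, so that:
\begin{enumerate}
\item $\partial H'-P'$ is connected;
\item $z$ maps to zero in $H_1(H';L)$;
\item $H_2(H',P';L^*)=0$;
\item the core of $b$ is homotopic in $H'$, rel endpoints, to $\beta x^5y^5$, where $x$ and $y$ are the free generators given by two of the new 1-handles and $\beta$ avoids those two handles.
\end{enumerate}
\end{lemma}

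\begin{proof}
Let $H''=H\natural J$, with the sum taken along $\Sigma$ and away from the curves of Lemma~\ref{lem:gadget}. Let $\Sigma''=\partial H''-P$. The group $H_1(H;L^*)\oplus H_1(J;L^*)$ injects into $H_1(H'';L^*)$. Hence so does $H_1(P\cup\delta;L^*)$, and $H_2(H'',P\cup\delta;L^*)=0$. By duality $H_1(H'',\Sigma''-\delta;L)=0$. It follows that every class in $H_1(H'';L)$ is represented by a loop of trivial monodromy in the connected surface $\Sigma''-\delta$.

Choose a path $\beta$ in $\Sigma''$ that joins the ends of $b$ and crosses $\delta$ exactly once. By inserting copies of the loop of monodromy 2, arrange that parallel transport along $\beta$ agrees with that along the core of $b$. Sending the core to $\beta$ then defines a map $H_1(P';L)\to H_1(H'';L)$. The class $z$ runs over $b$ with nonzero coefficient. So, by inserting into $\beta$ a loop of trivial monodromy in $\Sigma''-\delta$, we can change the image of $z$ by any class we like. Make this image zero.

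Next we make $\beta$ embedded. Follow $\beta$ from its point on $\delta$, in either direction, to the first double point. Push the other strand there along $\beta$ up to $\delta$, and reroute it around a nearby parallel copy of $\delta$. This removes the double point and creates no new intersections with $\beta$ or $\delta$. It changes $\beta$ by inserting a conjugate of $\delta^{\pm1}$, which affects neither the parallel transport nor the image of $z$. Repeat until no double points remain.

Finally, form $H'$ by summing $H''$ with two solid tori on which $L$ is trivial. Near its end, band $\beta$ to a curve on each solid torus that winds five times longitudinally. Since $5=0$ in $\K$, the image of $z$ is still zero. Embed $b$ as a neighborhood of the resulting arc $\alpha$. This gives (2) and (4), and (1) holds because $\alpha$ crosses $\delta$ exactly once.

The curve $\delta$ bounds a 2-chain in $H'$ with coefficients in $L$. This chain has nonzero intersection with $[\alpha]\in H_1(H',P;L^*)$. So the last map in the exact sequence
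\[ H_2(H',P;L^*)\to H_2(H',P';L^*)\to H_1(P',P;L^*)\to H_1(H',P;L^*) \]
is injective. The first group is zero by hypothesis, which proves (3).
\end{proof}

\subsection{The construction}

\begin{theorem}\label{thm:bounded}
There is a 3-manifold $M=X\cup_FY$, with $F$ connected of genus $f$, such that $\partial X=F\sqcup B_X$ and $\partial Y=F\sqcup B_Y$ for connected surfaces $B_X$ and $B_Y$. It has a splitting $V\cup_SW$, and there are nontrivial local systems $L_X$ on $X$ and $L_Y$ on $Y$, with the following properties.
\begin{enumerate}
\item $X$ and $Y$ are irreducible, and $F$ is incompressible.
\item $V$ is a regular neighborhood of $\partial M$ and $k$ arcs, each running from $B_X$ to $B_Y$ and meeting $F$ once. Thus $|S\cap F|=k$ and
\[ g(S)=g(B_X)+g(B_Y)+k-1. \]
For $0\le j\le k$, the surface $S$ can be isotoped to meet $F$ in $k-j$ inessential and $2j$ essential curves.
\item $h_1(X,B_X;L_X^*)\ge\sigma$ and $h_1(X;L_X)=g(B_X)+f+k-2$, and likewise for $Y$.
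\end{enumerate}
\end{theorem}

\begin{proof}
{\em The bands.} Let $a_1,a_1',\dots,a_f,a_f'$ be a standard system of curves on $F$. Let $L_X$ have monodromy 2 along each $a_i$ and 1 along each $a_i'$. Let $L_Y$ have monodromy 1 along each $a_i$ and 2 along each $a_i'$. For $i\ge2$ let $T_i$ be a regular neighborhood of $a_i\cup a_i'$. Let $A_1,\dots,A_k$ be disjoint parallel annuli around $a_1$, missing the $T_i$.

Starting with one disk in each $A_j$ and each $T_i$, we build a subsurface $P\subset F$ by attaching bands. Each band has a label, $X$ or $Y$, and a class $z$ as in Lemma~\ref{lem:band} for the local system with that label.
\begin{enumerate}
\item[(a)] Attach one band to each of the $f+k-1$ disks, forming the $A_j$ and annuli around $a_2,\dots,a_f$. These are $Y$-bands, and $z$ is the core of the annulus.
\item[(b)] Attach $f-1$ $X$-bands to complete $T_2,\dots,T_f$.
\item[(c)] Attach $f-1$ bands joining $T_2$ to $T_3$, then $T_3$ to $T_4$, and so on, with the last one joining $T_f$ to an adjacent $A_j$. The first $\lfloor(f-1)/2\rfloor$ are $Y$-bands and the rest are $X$-bands. The complement now consists of $k$ annuli, each parallel to $a_1$.
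\item[(d)] Attach an $X$-band across each of these annuli, leaving a disk $D_j$. Take $z=[\partial D_j]$.
\end{enumerate}
In (b) and (c), both ends of the band lie on components on which the relevant local system is nontrivial. (The last band in (c) is an $X$-band.) The twisted $H_0$ of such a component vanishes, so a class $z$ exists, and we choose any. In (d), the curve $\partial D_j$ runs over the band twice, with total coefficient a nonzero multiple of $2-1$. So this choice of $z$ is also allowed.

There are $\sigma$ $Y$-bands, and there are $k+\lceil\frac32(f-1)\rceil\ge\sigma$ $X$-bands.

{\em The manifold.} Begin with two balls $H_X$ and $H_Y$ glued along the initial disks. Their union $W$ is a handlebody. To add an $X$-band, apply Lemma~\ref{lem:band} to $H_X$, the current surface $P=H_X\cap H_Y$, and $L_X$. Then transfer a thin neighborhood of the embedded band from $H_X$ to $H_Y$. The new interface is $P\cup b$. The transfer does not change $W$ or the homeomorphism type of $H_X$, and it adds a 1-handle to $H_Y$. Extend $L_Y$ over this handle as prescribed on $F$. By excision, the homology of $(H_Y,P)$ is unchanged. The complement of $P$ in $\partial H_Y$ gains a band and stays connected. Add $Y$-bands in the same way, with the roles reversed. The hypotheses of Lemma~\ref{lem:band} hold at the start, and they persist on both sides.

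At the end, $P=F-\bigcup D_j$. Attach 2-handles to $W$ along $\partial P$ to obtain $M$, and cap off $P$ with their cores to obtain $F$. Then $X$ is $H_X$ with 2-handles attached along $\partial P$, so $L_X$ extends over $X$. The same holds for $Y$. Pushing $\partial W$ into the interior of $M$ gives a splitting as in (2). The last $j$ bands of (d) can be removed from $P$ by $\partial$-compressions in $W$. This isotopy turns $j$ disks of $F\cap V$ into annuli parallel to $a_1$, which completes the proof of (2).

{\em Homology.} Each $X$-band raises the dimension of the kernel of $H_1(P;L_X)\to H_1(H_X;L_X)$, and no step lowers it. So in the end $H_2(H_X,P;L_X)=H_2(X,F;L_X)$ has dimension at least $\sigma$. By duality $h_1(X,B_X;L_X^*)\ge\sigma$. The same argument applies to $Y$.

Each $\partial D_j$ is zero in $H_1(H_X;L_X)$ by (d). It is also zero in $H_1(H_Y;L_Y)$. To see this, cut $F$ along the cores of the annuli in (a). The pieces are planar, $L_Y$ is trivial on each, and each contains exactly one $D_j$. So $\partial D_j$ is homologous in $P$ to a combination of those cores, and the cores are zero in $H_1(H_Y;L_Y)$ by (a). Thus the 2-handles do not change the twisted first homology on either side. Since $\partial H_X$ has genus $g(B_X)+f+k-1$, and similarly for $Y$, this proves (3).

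{\em Incompressibility.} By Lemma~\ref{lem:band}(4), up to homotopy $X$ is built from $F$ by two kinds of step. The first wedges on a circle. The second wedges two circles $x,y$ onto the current complex $K$ and attaches a 2-cell along $wx^5y^5$, with $w\in\pi_1(K)$. The second step amalgamates $\pi_1(K)*\langle x\rangle$ and $\langle y\rangle$ along the infinite cyclic subgroups generated by $wx^5$ and $y^{-5}$. So each step is injective on fundamental groups and preserves asphericity. Hence $F$ is incompressible in $X$, and $X$ is aspherical. By the Poincar\'e conjecture, $X$ is irreducible. The same holds for $Y$.
\end{proof}

\begin{remark}\label{rmk:bounded}
These examples already show that Theorem~\ref{thm:main} is optimal. Every stabilization of $V\cup_SW$ has $B_X$ and $B_Y$ on the same side. Suppose one is an amalgamation along $F$. After exchanging $X$ and $Y$ if necessary, the splitting of $X$ separates $B_X$ from $F$, while one side of the splitting of $Y$ is a handlebody. Counting 1-handles gives
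\[ g_X\ge g(B_X)+h_1(X,B_X;L_X^*),\qquad g_Y\ge 1+h_1(Y;L_Y). \]
By Theorem~\ref{thm:bounded}, $g_X+g_Y-f\ge g(S)+\sigma$.
\end{remark}

\section{Closed examples}\label{sec:closed}

Remark~\ref{rmk:bounded} uses the fact that a boundary component cannot change sides. We now fill $B_X$ and $B_Y$ with handlebodies that cannot change sides either, as long as the genus stays low.

\subsection{Filling the boundary}

Let $g_0$ be the genus of $S$ in Theorem~\ref{thm:bounded}, and fix $N>g_0+\sigma+2$. Take the boundary sum of $M$ with a genus $N$ handlebody along $B_X$, and with another along $B_Y$. Extend $L_X$ and $L_Y$ nontrivially over these handlebodies, and keep the old notation. Theorem~\ref{thm:bounded} still holds, and now $g(S)=g_0+2N$. Put $n=g(S)+\sigma$, so that $n<3N$.

Let $C_X\subset X-F$ be the characteristic compression body of $B_X$ \cite{Bon}. Thus $\partial_+C_X=B_X$, and the rest of $X$ is irreducible with $\partial_-C_X$ incompressible in it. The new handles make $C_X$ nontrivial. Define $C_Y$ in the same way.

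\begin{lemma}\label{lem:fill}
A handlebody $U_X$ can be attached to $B_X$ so that:
\begin{enumerate}
\item $L_X$ extends over $U_X$;
\item $h_1(M\cup U_X;\K)\ge2N$;
\item the splitting $U_X\cup C_X$ has Hempel distance at least $15n+20$.
\end{enumerate}
The same holds for $Y$.
\end{lemma}

\begin{proof}
A homomorphism from the first homology of a closed surface to a cyclic group vanishes on some cut system. So the original $B_X$ can be filled so that $L_X$ extends. Fill the new genus $N$ summand with its mirror image. Then (1) holds. So does (2), because the new handles on each side contribute $N$ to $h_1$.

Both properties survive if the gluing map is composed with a mapping class acting trivially on $H_1(B_X;\mathbb Z/20)$. By Hempel's argument (\cite{Hem}; see also \cite{AS}), for any two handlebodies with the same boundary there is a pseudo-Anosov map whose powers move their disk sets arbitrarily far apart in the curve complex. The disk set of $C_X$ lies in that of a handlebody. A large and sufficiently divisible power therefore gives (3).
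\end{proof}

Put $\hat X=X\cup U_X$, $\hat Y=Y\cup U_Y$ and $\hat M=\hat X\cup_F\hat Y$. By (3) and \cite{CG}, the manifolds $U_X\cup C_X$ and $U_Y\cup C_Y$ are irreducible with incompressible boundary. Hence $\hat M$ is irreducible and $F$ is essential in it. The surface $S$ is a Heegaard surface of $\hat M$, with sides $V\cup U_X\cup U_Y$ and $W$.

\subsection{Signs}

In this subsection $Z$ is either $\hat M$ or $\hat X$. Write $R=B_X$, $U=U_X$ and $C=C_X$, and let $A$ be the closure of $Z-U$. Everything applies equally with $Y$ in place of $X$. An essential curve of $R$ that bounds a disk in $A$ bounds one in $C$, because $\partial_-C$ is incompressible in $Z$.

Fix spines of $U$ and $C$ whose edges are all dual to essential disks. Their complement in $U\cup C$ is foliated by copies $R_t$ of $R$, for $0<t<1$, with $t$ increasing away from the spine of $U$. The following terms are adapted from \cite{J10}.

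\begin{definition}
Let $V'\cup_{S'}W'$ be a splitting of $Z$, in a fixed position. We say that $R_t$ lies {\em mostly in} $V'$ if the interior of $V'$ contains the complement of an open disk in $R_t$, and similarly for $W'$. Suppose that $R_a$ lies mostly in $V'$ and $R_b$ lies mostly in $W'$. Then the splitting is {\em positive} if $a<b$ and {\em negative} if $a>b$.
\end{definition}

These are open conditions. A priori, a splitting may have both signs or neither.

\begin{lemma}\label{lem:rank}
Suppose that $V'$ is a handlebody and that $R_b$ lies mostly in $W'$. Let $L$ be a local system on $Z$ that is either trivial on $Z$ or nontrivial on $R$. With coefficients in $L$, the following hold.
\begin{enumerate}
\item If $R_a$ lies mostly in $V'$ for some $a<b$, then $h_1(V')\ge h_1(A,R)+h_1(U)$.
\item If $R_a$ lies mostly in $V'$ for some $a>b$, then $h_1(V')\ge h_1(A)$.
\item If both happen, then $h_1(V')\ge h_1(A)+h_1(U)$.
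\end{enumerate}
\end{lemma}

\begin{proof}
Let $I$ be the image of $H_1(R)$ in $H_1(A)$. The hypothesis on $L$ implies that $h_1(A)=h_1(A,R)+\dim I$ and that $H_1(Z)\to H_1(Z,U)$ is onto. Hence the map
\[ p\colon H_1(V')\to H_1(Z,U)\cong H_1(A,R) \]
is onto. If $R_a$ lies mostly in $V'$, then $V'$ contains a once-punctured copy of $R_a$. Its first homology maps onto $H_1(R_a)$, and its image in $H_1(V')$ lies in $\ker p$.

Since $V'$ meets $R_b$ only inside a disk, it lies in a submanifold of $Z$ homeomorphic to $U\natural A$. The first homology of this submanifold contains $H_1(U)\oplus H_1(A)$. There the homology of the punctured $R_a$ maps onto $H_1(U)$ if $a<b$, and onto $I$ if $a>b$. So $\dim\ker p$ is at least $h_1(U)$, $\dim I$, or their sum, in the three cases respectively.
\end{proof}

Call a surface $S'\subset Z$ {\em tame} if every $R_t$ contains an essential curve disjoint from $S'$, and $S'$ misses a point on an edge of each of the two spines. The next lemma is a version of Johnson's splitting lemma \cite{J10}, and we include a proof.

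\begin{lemma}\label{lem:tame}
If $V'\cup_{S'}W'$ has genus at most $n$ and $S'$ is tame, then some $R_t$ lies mostly in $V'$ or mostly in $W'$.
\end{lemma}

\begin{proof}
Suppose not. Then, whenever $R_t$ is transverse to $S'$, some curve of $S'\cap R_t$ is essential in $R_t$. Let $\Gamma_t$ be the set of isotopy classes of such curves in $R$. By tameness, $\Gamma_t$ is within distance 1 of the disk set of $U$ for $t$ near 0, and within distance 1 of the disk set of $C$ for $t$ near 1. Tameness also shows that the sets $\Gamma_t$ for $t$ near any given value lie within distance 1 of a single curve.

So, as $t$ increases, the distance from $\Gamma_t$ to the disk set of $U$ goes from at most 1 to at least $15n+19$, in steps of size at most 2. We can therefore choose transverse levels $t_0<\dots<t_{3n+1}$ such that the curves of $\Gamma_{t_i}$ have distance between $5i+5$ and $5i+7$ from that disk set. These sets $\Gamma_{t_i}$ are pairwise disjoint, and none of their curves bounds a disk in $U$ or in $A$.

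At these levels, every intersection curve that is essential in $R_{t_i}$ is essential in $S'$. Otherwise, take such a curve that is innermost in $S'$. The disk it bounds meets $R_{t_i}$ in its interior only in curves that are inessential in $R_{t_i}$. The curve is then null-homotopic on one side of $R_{t_i}$, and so bounds a disk there, a contradiction.

For $1\le i\le3n$, choose a curve $c_i\subset S'\cap R_{t_i}$ that is essential in $R_{t_i}$. Since $g(S')\le n$, two of them, $c_i$ and $c_j$, cobound an annulus in $S'$. Follow this annulus from $c_i$ to the first core curve $c$ that lies in $R_{t_0}\cup R_{t_{3n+1}}\cup c_j$. Before reaching $c$, it meets $R_{t_0}\cup R_{t_{3n+1}}$ only in curves that are inessential in $S'$, and hence in their levels. So $c_i$ is homotopic to $c$ within the product between $R_{t_0}$ and $R_{t_{3n+1}}$. This contradicts the disjointness of the sets $\Gamma_{t_i}$.
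\end{proof}

\begin{lemma}\label{lem:sign}
Every splitting of $Z$ of genus at most $n$ can be isotoped to be positive or negative. A splitting of $\hat M$ of genus at most $n$ cannot be isotopic both to a positive splitting and to a negative one.
\end{lemma}

\begin{proof}
A sweep-out is a family of Heegaard surfaces $S_s$, $0<s<1$, running from a spine of $V'$ to a spine of $W'$. Consider a generic path of sweep-outs $S_{u,s}$, $0\le u\le1$. The sets $S_{u,s}\cap R_t$ form a generic three-parameter family of curves on $R$. So each is a graph with at most three singular points, each of valence at most four. Such a graph cannot fill $R$, since $g(R)\ge3$. Also, no surface of a generic two-parameter family contains an edge of a spine. Thus every $S_{u,s}$ is tame.

Fix $u$. Let $O_V$ be the set of $s$ for which some $R_t$ lies mostly on the $V'$ side of $S_{u,s}$, and define $O_W$ similarly. These sets are open, and they cover $(0,1)$ by Lemma~\ref{lem:tame}. A generic $R_t$ meets the spines of $V'$ and $W'$ in finitely many points, so $O_W$ contains all $s$ near 0 and $O_V$ contains all $s$ near 1. Hence the two sets meet, and some $S_{u,s}$ has a sign. This proves the first statement.

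Now let $Z=\hat M$, and suppose that a positive splitting is isotopic to a negative one. Choose the path so that its first sweep-out contains a positive surface and its last contains a negative one. The values of $u$ with a positive surface, and those with a negative surface, form open sets covering $[0,1]$. So some sweep-out contains surfaces $S_s$ and $S_{s'}$ of opposite signs, with $s\le s'$. Choose $R_a$ mostly on the $V'$ side of $S_s$, and $R_b$ mostly on the $W'$ side of $S_{s'}$. Since the sides are nested, $R_a$ and $R_b$ lie in this way with respect to both surfaces. So $S_s$ and $S_{s'}$ share a sign, and one of them has both signs.

For that surface there are three levels lying mostly on alternating sides. Both sides are handlebodies, so after renaming them we may apply Lemma~\ref{lem:rank}(3) with trivial coefficients. Here $A=M\cup U_Y$. By Lemma~\ref{lem:fill}(2), the genus is at least $h_1(A)+h_1(U)\ge3N>n$, a contradiction.
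\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We use $\hat M$, $F$ and $S$. The statements about curves of intersection follow from Theorem~\ref{thm:bounded}(2), and $\sigma$ stabilizations suffice by Theorem~\ref{thm:main}. It remains to show that fewer do not.

By Theorem~\ref{thm:bounded}(2), copies of $B_X$ just inside $U_X$ lie in $V\cup U_X\cup U_Y$, while copies just beyond the collar of $B_X$ in $V$ meet it only in disks. So the splitting is positive with respect to $B_X$, and likewise with respect to $B_Y$. The same is true of any stabilization $V'\cup_{S'}W'$, since we may stabilize in a small ball.

Suppose that $g(S')\le n$ and that $V'\cup_{S'}W'$ is isotopic to an amalgamation of splittings of $\hat X$ and $\hat Y$, of genera $g_X$ and $g_Y$. Both genera are at most $n$. Each of these splittings has one side that is a handlebody. One of the two handlebodies belongs to $V'$ and the other to $W'$. Our hypotheses are symmetric in $X$ and $Y$, so we may assume that the handlebody $V^X\subset\hat X$ belongs to $V'$ and the handlebody $W^Y\subset\hat Y$ belongs to $W'$.

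By Lemma~\ref{lem:sign}, isotope the splitting of $\hat X$ so that it has a sign. The amalgamation can be positioned so that $V'$ is the union of $V^X$ and a thin neighborhood of a graph. This alters the intersection with the two levels $R_a$ and $R_b$ only by small disks, so the amalgamation has the same sign. By Lemma~\ref{lem:sign}, the sign is positive. Apply Lemma~\ref{lem:rank}(1) to $V^X$ with coefficients in $L_X^*$. It gives
\[ g_X-1\ \ge\ h_1(X,B_X;L_X^*)+g(B_X)-1\ \ge\ \sigma+g(B_X)-1. \]

In the same way, the splitting of $\hat Y$ can be made positive with respect to $B_Y$. This time the handlebody is on the $W'$ side. So some level lies mostly in $W^Y$, and a level closer to the spine of $U_Y$ lies mostly in the other side. Lemma~\ref{lem:rank}(2), applied to $W^Y$ with coefficients in $L_Y$, gives
\[ g_Y-1\ \ge\ h_1(Y;L_Y)\ =\ g(B_Y)+f+k-2. \]
Therefore
\[ g(S')=g_X+g_Y-f\ \ge\ g(B_X)+g(B_Y)+k-1+\sigma\ =\ g(S)+\sigma. \qedhere \]
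\end{proof}

\section{Consequences for curves of intersection}\label{sec:curves}

\subsection{Upper bounds}

Whenever the number of curves can be bounded, Theorem~\ref{thm:main} gives a bound in terms of genera alone. Here is one instance. Recall that a splitting is {\em strongly irreducible} if every essential disk in $V$ meets every essential disk in $W$.

\begin{corollary}\label{cor:acyl}
Let $F$ be a connected separating essential surface in a closed irreducible 3-manifold, and suppose that neither side of $F$ contains an essential annulus. Then a strongly irreducible splitting of genus $g$ is isotopic to an amalgamation along $F$ after at most $\frac32(g+g(F)-2)$ stabilizations.
\end{corollary}

\begin{proof}
A strongly irreducible Heegaard surface $S$ can be isotoped so that every curve of $S\cap F$ is essential in both surfaces (see \cite[Section 1]{Sch06} and the references there). Minimize the number $k$ of curves subject to this condition. An annulus component of $S-F$ would be parallel into $F$, and pushing $F$ across the parallelism would reduce $k$. So no two of the curves are parallel in $S$, and $k\le3g-3$. Now apply Theorem~\ref{thm:main} with $e=k$.
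\end{proof}

For a torus this gives $\frac32(g-1)$. It may be compared with the bound $4g-4$ of \cite{DT07}, which applies to any separating JSJ torus.

\subsection{Lower bounds}

Theorem~\ref{thm:main} can also be read backwards. If a splitting needs $s$ stabilizations to become an amalgamation along $F$, then in every transverse position
\[ |S\cap F|\ \ge\ s+\tfrac34\chi(F). \]
If all the curves are essential in $F$, then there are at least $2s+\frac32\chi(F)$ of them. For a minimal genus splitting, $s$ is at least the difference between the least genus of an amalgamation along $F$ and the Heegaard genus of $M$. So these inequalities strengthen the corresponding estimate in \cite[Section 4]{DT09}.

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
Take the example of Theorem~\ref{thm:sharp}, in which $S$ meets $F$ in $k$ curves. If $S$ could be isotoped to meet $F$ in fewer curves, then by Theorem~\ref{thm:main} at most $\lfloor k-\frac34\chi(F)\rfloor-1$ stabilizations would make it an amalgamation along $F$. This contradicts Theorem~\ref{thm:sharp}.
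\end{proof}

\end{document}
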